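\documentclass[11pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
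\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{Cooperative motion without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a universal limit theorem for recursive distributional equations on $\Z^d$ and $\R^d$ in which a walker can move only when $m$ independent copies of itself are nearby. In general these recursions have no comparison principle. We show that if the local rule is close enough to preserving volume, then the rescaled position converges in total variation. Without drift, the limit is the Barenblatt law. With drift, it is a Beta law for $d=1$, and the source solution of a degenerate parabolic-hyperbolic equation for $d\ge2$. The proof replaces monotonicity by a Boltzmann $H$-theorem, and shows that a single entropy inequality suffices for uniqueness for the latter equation. An example shows that the volume hypothesis cannot be dropped.
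\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model and the main result}

A cooperative motion is a random walk that can take a step only with the help of $m$ independent copies of itself. In the model of Addario-Berry, Beckman and Lin \cite{ABL1}, the walk takes biased nearest-neighbour steps on $\Z$, and its helpers must occupy the same site as it does. They proved that its position, divided by $n^{1/(m+1)}$, converges to a multiple of a Beta random variable. The limit comes from a PDE which retains very little of the microscopic rule, so one expects it to be universal. The proof, however, rests on a comparison principle, and even allowing the helpers to stand a short distance away can destroy this principle. In this paper we prove universality, in every dimension, for a class of rules which need not have one.

Let $G$ be $\Z^d$ or $\R^d$, with counting or Lebesgue measure $dx$. Fix an integer $m\ge1$ and put $p=m+1$. We write $\bx=(x_1,\dots,x_p)$ for a configuration in $G^p$, and $\bar x$ for its centre of mass.

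\begin{define}
A \emph{local rule} is a Markov kernel $P(\bx,d\by)$ on $G^p$ with the following properties, for some $0<r_0\le R$ and $c_0>0$.
\begin{itemize}
\item[(R1)] $P$ commutes with permutations of the $p$ points and with their simultaneous translation.
\item[(R2)] If $\diam\bx>R$ then $\by=\bx$. In all cases $|y_i-x_i|\le R$.
\item[(R3)] If $\diam\bx\le r_0$, then $P(\bx,\cdot)$ is at least $c_0$ times the law of $\bx+(Z_1,\dots,Z_p)$. Here the $Z_i$ are uniform on a fixed set $S$, and are either all equal or independent. The set $S$ is a ball if $G=\R^d$, and a finite generating set with at least two points if $G=\Z^d$.
\item[(R4)] If $G=\R^d$, the law of $y_1$ is at most $\delta_{x_1}+C\,dy_1$, for a constant $C$.
\end{itemize}
The \emph{distortion} of $P$ is the least $\delta$ such that
\[
(1-\delta)\,d\by\le\int d\bx\,P(\bx,d\by)\le(1+\delta)\,d\by .
\]
\end{define}

Given $X_n$, let $\tilde X_n^1,\dots,\tilde X_n^m$ be independent copies of it, and set
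\begin{equation}\label{e.rde}
X_{n+1}=Y_1,\qquad (Y_1,\dots,Y_p)\sim P\big((X_n,\tilde X_n^1,\dots,\tilde X_n^m),\cdot\big).
\end{equation}
We always assume that $X_0$ has a bounded density (which is automatic on $\Z^d$) and that $\E\log^2(2+|X_0|)<\infty$.

The basic example is as follows. Let $K:G^p\to[0,1]$ be symmetric and translation invariant. Suppose it vanishes when $\diam\bx>R$ and is bounded below when $\diam\bx\le r_0$. Let $\nu$ be a law with bounded support. On $\Z^d$, assume that its support generates $\Z^d$ and is not a single point. On $\R^d$, assume that its density is bounded, and bounded below on some ball. Consider the process in which
\begin{equation}\label{e.K}
X_n\text{ takes a $\nu$-distributed step with probability }K(X_n,\tilde X_n^1,\dots,\tilde X_n^m).
\end{equation}
This is \eqref{e.rde} for the rule that moves all $p$ points by the same step, and that rule has distortion zero. Kernels that are not symmetric, but are uniformly close to such a $K$, give rules of small distortion: let the $p$ walkers decide whether to move using one common uniform variable. The model of \cite{ABL1} has $K=\1_{\{x_1=\dots=x_p\}}$.

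Let $J_0$ be the measure obtained by fixing $x_1=0$, integrating $x_2,\dots,x_p$ over $\{\diam\bx\le R\}$, and sampling $\by$ from $P(\bx,\cdot)$. The limit theorem depends on $P$ only through
\[
b=\int(\bar y-\bar x)\,dJ_0,\qquad
A=\int\frac1p\sum_{i=1}^p\big[(y_i-\bar x)^{\otimes2}-(x_i-\bar x)^{\otimes2}\big]\,dJ_0 .
\]
In \eqref{e.K}, these are the first two moments of $\nu$, multiplied by $\int K(0,x_2,\dots,x_p)\,dx_2\cdots dx_p$. In general $A=\int(\bar y-\bar x)^{\otimes2}dJ_0+O(\delta)$, so by (R3), $A$ is positive definite for small $\delta$.

Put $d_*=d$ if $b=0$ and $d_*=d+1$ if $b\ne0$, and let
\[
\alpha=\frac{d_*}{d_*m+2},\qquad \beta=\frac{2}{d_*m+2}=1-\alpha m .
\]
We choose an invertible matrix $T$ as follows, writing $\tau=|\det T|$.
\begin{itemize}
\item If $b=0$, we require $\tau^mTAT^\top=2I$, and set $T_n=n^{-\beta/2}T$.
\item If $b\ne0$, we require that $\tau^mTb=e_1$ and that the lower right $(d-1)\times(d-1)$ block of $\tau^mTAT^\top$ is $2I$. We set $T_n=\mathrm{diag}(n^{-\beta},n^{-\beta/2},\dots,n^{-\beta/2})\,T$.
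\end{itemize}
To find $T$, first meet these conditions without the factor $\tau^m$, and then rescale the rows. In both cases $|\det T_n|=\tau n^{-\alpha}$. Finally, let $\hat X_n=X_n$ if $G=\R^d$. If $G=\Z^d$, let $\hat X_n$ be $X_n$ plus an independent uniform point of $[0,1)^d$.

\begin{thm}\label{t.main}
There is $\delta_*>0$, depending only on $d,m,R,r_0,c_0$ and $S$, such that for every local rule with distortion at most $\delta_*$, the law of $T_n\hat X_n$ converges in total variation. The limit depends only on $d$, $m$ and whether $b=0$.
\begin{itemize}
\item[(i)] If $b=0$, the limit has the Barenblatt density
\[
\Big(C_{d,m}-\frac{m|z|^2}{2p(dm+2)}\Big)_+^{1/m}.
\]
\item[(ii)] If $b\ne0$ and $d=1$, then
\[
\frac{\mathrm{sign}(b)}{m+1}\Big(\frac{m^m}{|b|}\Big)^{\frac1{m+1}}\frac{\hat X_n}{n^{1/(m+1)}}\longrightarrow \mathrm{Beta}\Big(\frac{m+1}{m},1\Big).
\]
\item[(iii)] If $b\ne0$ and $d\ge2$, the limit has density $U(1,\cdot)$, where $U$ is the unique admissible solution (Definition~\ref{d.adm}) with initial datum $\delta_0$ of
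\begin{equation}\label{e.pde}
\partial_tU+\partial_xU^p=\Delta_yU^p,\qquad (x,y)\in\R\times\R^{d-1}.
\end{equation}
\end{itemize}
\end{thm}

Limit theorems of this kind were obtained for hipster random walks in \cite{HRW}, and for cooperative motion on $\Z$ in \cite{ABL1,ABL2}. Addario-Berry, Barill, Cairns and Lin \cite{ABCL} proved convergence in distribution on $\Z^d$ for simple random walk steps, on-site helpers and a deterministic starting point. Morfe \cite{Morfe} and Chen, Duquesne and Shi \cite{CDS} treated a class of monotone recursions on the line with two inputs. That class includes the resistance of the series-parallel graph, which our theorem does not cover. All of these proofs use a comparison principle.

The on-site case of (ii) gives the Beta limit conjectured in \cite[Section 5.2]{ABL1} for bounded steps with nonzero mean, under our moment assumption on $X_0$. Part (iii) addresses the question about higher dimensions raised in \cite[Section 5]{ABL1}. The main point, though, is that the rule itself may vary. It may act in continuous space, and may push the walkers together or apart, provided it nearly preserves volume. Section~\ref{s.lim} shows that some such hypothesis is necessary.

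\subsection{Proof technique}

Equation \eqref{e.rde} has the form of a Boltzmann equation, with $P$ as the collision rule. If $P$ preserves volume, then entropy is monotone. This observation is classical for quadratic dynamical systems \cite{RSW,CS}, and a related entropy structure for nonlocal diffusions was found by Dietert and Moussa \cite{DM}. We prove a localized, discrete-time $H$-theorem which tolerates a small distortion. Its dissipation term forces the law of $X_n$ to be nearly constant at the microscopic scale. Combined with an interaction identity of the type used by Golse and Perthame \cite{GP}, it gives estimates on the correct scale. Tartar's method \cite{Tartar} then gives compactness.

When $b\ne0$, the difficulty is to identify the limit, since weak solutions of \eqref{e.pde} can contain non-physical shocks. The usual uniqueness theory requires an inequality for every convex entropy, whereas the recursion supplies only one, namely
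\[
\eta(s)=s\log s-s,\qquad\text{with flux}\quad q(s)=s^p\log s-s^p/p .
\]
Moreover, we have no $L^\infty$ bound. To describe what we do obtain, put
\[
L=\Delta_y-\partial_x,\qquad \Pi(s)=s^p(1+\log^2s).
\]
Let $\rho_\ell$ be the probability density on $\R^{d-1}$ proportional to $e^{-\langle y/\ell\rangle}$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. A bar over a function denotes convolution with $\rho_\ell$ in $y$. When $d=1$ it has no effect.

\begin{define}\label{d.adm}
A function $U\ge0$ on $(0,\infty)\times\R^d$ is an \emph{admissible solution} of \eqref{e.pde}, with initial datum a finite nonnegative measure $\mu$, if:
\begin{itemize}
\item[(a)] $U^p$ is integrable on bounded time intervals, and $U(t)=\mu+L\int_0^tU^p\,ds$ for a.e.\ $t$;
\item[(b)] $\Pi(U)\in L^1$ and $\nabla_yU^{p/2}\in L^2$ on every \emph{strip} $[t_0,t_1]\times\R^d$, $0<t_0<t_1$;
\item[(c)] there is $C$ such that, for all $\ell\in(0,1]$, in the sense of distributions,
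\[
\partial_t\ol{\eta(U)}+\partial_x\ol{q(U)}\le C\ell^{-2}\,\ol{\Pi(U)}.
\]
\end{itemize}
\end{define}

Condition (c) follows from the single entropy inequality $\partial_t\eta(U)+\partial_xq(U)\le\Delta_yq(U)$.

\begin{thm}\label{t.unique}
For $d\ge1$ and real $p>1$, there is at most one admissible solution of \eqref{e.pde} with a given initial datum.
\end{thm}

For convex conservation laws in one space dimension, the sufficiency of one entropy is due to Panov \cite{Panov} and to De Lellis, Otto and Westdickenberg \cite{DOW}; see also \cite{KV,CC}. We know of no earlier version for \eqref{e.pde} with $d\ge2$. (Source solutions for the analogous equation with linear diffusion were studied in \cite{EVZ}.) From \cite{DOW} we take the idea of testing the entropy inequality with a function of a potential of the solution. Here this works only where $U$ oscillates little in $y$. We dispose of the remaining set by a soft-maximum version of the Alexandrov--Bakelman--Pucci argument.

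Section~\ref{s.H} proves the $H$-theorem and Section~\ref{s.est} the a priori estimates. Section~\ref{s.limit} passes to the limit and proves Theorem~\ref{t.main}, assuming Theorem~\ref{t.unique}. Section~\ref{s.unique}, which can be read independently, proves Theorem~\ref{t.unique}. Section~\ref{s.lim} discusses limitations, and Appendix~\ref{app} states the results that we quote.

\subsection{Notation}

We write $a\lesssim a'$ if $a\le Ca'$ for a constant $C$, and $a\asymp a'$ if also $a'\lesssim a$. Constants never depend on the time $n$ or the scale $N$. We write $\log^\pm$ for the positive and negative parts of $\log$.

The $J_0$-integral of a translation invariant function is an integral per unit volume, so it does not matter which of the points $x_i,y_i$ is held fixed. In particular $b=\int(y_i-x_i)\,dJ_0$ for each $i$.

\section{An $H$-theorem for local rules}\label{s.H}

We assume throughout that $\delta\le1$. Let $u_n$ be the density of $X_n$, and put $F_n=u_n^{\otimes p}$ and $H_n=\int u_n\log u_n$. By (R2) and (R4),
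\begin{equation}\label{e.crude}
u_n\lesssim n+1,\qquad \int u_n\log^2(2+|x|)\,dx\lesssim\log^2(n+2),
\end{equation}
so $u_n\log u_n$ is integrable. Apart from those in \eqref{e.crude} and in the last term of \eqref{e.localH}, the constants in this section depend only on $d,m,R,r_0,c_0,S$. We fix $n$, drop it from the notation, and use a prime for time $n+1$.

Let $\cC=\{\diam\bx\le R\}$ and $J=\1_\cC(\bx)\,d\bx\,P(\bx,d\by)$. The marginals of $J$ are $\1_\cC\,d\bx$ and $(\1_\cC+h)\,d\by$. Here $|h|\le\delta$, and $h$ is symmetric, translation invariant, supported in $\{\diam\by\le3R\}$, and has integral zero per unit volume. With $a(x_1)=\int\1_\cC\prod_{i\ge2}u(x_i)\,dx_i$, the recursion reads
\begin{equation}\label{e.weak}
\int\vp u'=\int\vp(1-a)u+\int\vp(y_1)F(\bx)\,dJ .
\end{equation}
Define the \emph{dissipation measure} $\gamma=\gamma_n$ on $G$, and its mass $D=D_n$, by
\[
\gamma(B)=\int_B(\sqrt{u'}-\sqrt u)^2+\int\1_{\{x_1\in B\}}\big(\sqrt{F'(\by)}-\sqrt{F(\bx)}\big)^2dJ,\qquad D=\gamma(G).
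\]

Let $\varrho$ be the convolution of $\1_{[0,1)^d}$ with the probability density on $\R^d$ proportional to $e^{-\langle z\rangle}$. Then $\int_G\varrho(z-x)\,dx=1$ for all $z\in\R^d$, and $|\nabla\varrho|\lesssim\varrho\asymp e^{-|z|}$. For $z\in\R^d$, set
\begin{align*}
v(z)&=\int_G\varrho(z-x)u(x)\,dx,\\
g(z)^2&=v(z)^m\int_G\varrho(z-x)\Big[\big(\sqrt{u(x)}-\sqrt{v(z)}\big)^2+\big(\sqrt{u'(x)}-\sqrt{v(z)}\big)^2\Big]dx .
\end{align*}
Thus $v$ is a probability density on $\R^d$, with $v\lesssim1$, $|\nabla v|\lesssim v$, $v'\asymp v$ and $g^2\lesssim v^p$.

Let $B$ be a ball of bounded radius about $z$, and let $v_0=v(z)$. On $B$ we have $v\asymp v_0$ and $g\asymp g(z)$. The latter holds because $|\sqrt{v(z')}-\sqrt{v_0}|^2\le\int\varrho(z'-x)(\sqrt u-\sqrt{v_0})^2$. Cauchy--Schwarz and telescoping of products give
\begin{equation}\label{e.basic}
\begin{gathered}
|\nabla v(z)|+\int_B|u-v_0|\lesssim v_0^{1-p/2}g(z),\\
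\int_{B^p}(\sqrt F-v_0^{p/2})^2\lesssim g(z)^2,\qquad \int_{B^p}|F-v_0^p|\lesssim v_0^{p/2}g(z).
\end{gathered}
\end{equation}
The same bounds hold with $\nabla v',u',F'$ in place of $\nabla v,u,F$. We apply them on unit cubes and sum, usually without comment.

The first lemma says that the dissipation controls $g$. The second says that, up to an error $g^2$, the product $F$ may be linearized.

\begin{lemma}\label{l.coerce}
We have $g(z)^2\lesssim\int e^{-|z-x|/4}\,\gamma(dx)$.
\end{lemma}

\begin{lemma}\label{l.lin}
Let $f$ be bounded, symmetric and supported in $\{\diam\bx\le3R\}$. Put $f^\flat(x_1)=\int f\,dx_2\cdots dx_p$, and let $f^\sharp(z)$ be the supremum of $|f(\bx)|$ over $|x_1-z|\le\sqrt d$. With $W=v^p+pv^m(u-v)$,
\[
\int fF\,d\bx=\int_GWf^\flat+O\Big(\int f^\sharp g^2\Big).
\]
The same holds with $F',u'$ in place of $F,u$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.coerce}]
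Let $Q=\{0\}$ if $G=\Z^d$. Otherwise let $Q$ be a cube at the origin, small compared with $r_0$ and $S$. For $x\in G$ put $\Xi(x)=(\sqrt{u(x+\cdot)})^{\otimes p}\in L^2(Q^p)$, and define $\Xi'$ likewise. By telescoping, $\|\Xi(x)-\Xi'(x)\|^2\lesssim\gamma(B(x,C))$. By (R3), using only the second term of $\gamma$,
\begin{equation}\label{e.shift}
\int_S\|\Xi(x)-\Xi'(x+s)\|^2\,ds\lesssim\gamma(B(x,C)).
\end{equation}
This is immediate when the $Z_i$ are equal, and on $\Z^d$ the independent case reduces to this one. For independent $Z_i$ in $\R^d$, replace $S$ by the concentric ball of half the radius. Then $J\gtrsim d\bx\,d\by$ on $(x+Q)^p\times(x+S+Q)^p$. Hence $\sqrt F$ and $\sqrt{F'}$ are close in $L^2$ to a common constant on the two factors, and \eqref{e.shift} follows.

We now chain these estimates. On $\Z^d$ we use that $S$ generates, and on $\R^d$ that nearby translates of $S$ overlap. For all $x,x'\in G$ we get
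\begin{equation}\label{e.chain}
\|\Xi(x)-\Xi(x')\|^2+\|\Xi(x)-\Xi'(x')\|^2\lesssim(1+|x-x'|)\,\gamma(N_{x,x'}),
\end{equation}
where $N_{x,x'}$ is a neighbourhood of bounded width of the segment $[x,x']$.

For nonnegative $f_1,f_2\in L^2(Q)$,
\begin{equation}\label{e.tensor}
\|f_1^{\otimes p}-f_2^{\otimes p}\|\gtrsim\|f_1\|^m\|f_1-f_2\| .
\end{equation}
Indeed, suppose $\|f_1\|=1$ and $\|f_2\|=t$, and let $c\in[0,1]$ be the cosine of the angle between them. The squares of the two sides are $(1-t^p)^2+2t^p(1-c^p)$ and $(1-t)^2+2t(1-c)$, and one compares these separately for $t\ge1/2$ and $t<1/2$.

Fix $z$ and tile $G$ by translates of $Q$. By the definition of $v$, some tile $x_*+Q$ has mass $\gtrsim v(z)e^{|x_*-z|/2}$. Write $\mathcal D=\int e^{-|z-x|/4}\gamma(dx)$. Then \eqref{e.chain} and \eqref{e.tensor} give, for every $x$,
\[
v(z)^m\int_Q\big(\sqrt{u(x+s)}-\sqrt{u(x_*+s)}\big)^2ds\lesssim e^{|x-z|/2}\,\mathcal D,
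\]
and the same with $u'(x+s)$ in place of $u(x+s)$. Integrate against $\varrho(z-x)\,dx$ and select a suitable $s\in Q$. This produces a constant $c$ with
\[
v(z)^m\int\varrho(z-x)\big[(\sqrt u-c)^2+(\sqrt{u'}-c)^2\big]dx\lesssim\mathcal D.
\]
Since $|c-\sqrt{v(z)}|^2\le\int\varrho(z-x)(\sqrt u-c)^2$, we may replace $c$ by $\sqrt{v(z)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.lin}]
Work on $B^p$ as in \eqref{e.basic}. Both $F$ and $\frac1p\sum_iW(x_i)$ equal $v_0^p+v_0^m\sum_i(u(x_i)-v_0)$, plus terms at least quadratic in the differences $u(x_i)-v_0$ and $v(x_i)-v_0$. By \eqref{e.basic}, these terms have $L^1(B^p)$ norm $\lesssim v_0^{p-2}(v_0^{1-p/2}g)^2=g^2$. Sum over unit cubes for $x_1$, and use the symmetry of $f$.
\end{proof}

Lemma~\ref{l.coerce} gives, for Lipschitz $\psi\ge0$ and $j=1,2$,
\begin{equation}\label{e.glog}
\begin{gathered}
\int\psi g^2\lesssim\int\psi\,d\gamma+\|\nabla\psi\|_\infty D,\\
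\int g^2\big(\log(n+2)+|\log v|\big)^j\lesssim D\log^j(n+2)+(n+2)^{-2}.
\end{gathered}
\end{equation}
For the second bound, use $g^2\lesssim v^2$ on the set where $v<(n+2)^{-6}$.

We can now state the main result of this section. For $\sigma>0$, let $\eta_\sigma(s)=\sigma\eta(s/\sigma)$, $q_\sigma(s)=\sigma^pq(s/\sigma)$ and $\Lambda=1+|\log(v/\sigma)|$. Let $\psi_j(z)$ be the supremum of $|\nabla^j\psi|$ over a ball about $z$ of sufficiently large fixed radius.

\begin{prop}\label{p.localH}
There are $\theta_0,\delta_*,c>0$ such that if $\sup v\le\theta_0$ and $\delta\le\delta_*$, then for every $\psi\ge0$ bounded in $C^2$,
\begin{multline}\label{e.localH}
\int_G\psi\big(\eta_\sigma(u')-\eta_\sigma(u)\big)+c\int\psi\,d\gamma\le\int_Gq_\sigma(v)\,b\cdot\nabla\psi\\
+C\int\Lambda\big(\psi_1v^{p/2}g+\psi_2v^p\big)+C\|\nabla\psi\|_\infty\big(D\log(n+2)+(n+2)^{-2}\big).
\end{multline}
\end{prop}

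\begin{proof}
Let $\mathcal E$ denote any quantity bounded by the last line of \eqref{e.localH}. We use \eqref{e.weak} and the inequality
\begin{equation}\label{e.hell}
s\log(s'/s)\le s'-s-(\sqrt{s'}-\sqrt s)^2.
\end{equation}
They give
\begin{equation}\label{e.first}
\int\psi\big(\eta_\sigma(u')-\eta_\sigma(u)\big)\le-\int\psi(1-a)(\sqrt{u'}-\sqrt u)^2-\int\psi a(u'-u)+I,
\end{equation}
where
\[
I=\frac1p\sum_i\int F(\bx)\Big[\psi(y_i)\log\frac{u'(y_i)}\sigma-\psi(x_i)\log\frac{u(x_i)}\sigma\Big]dJ .
\]
Split each logarithm as $\log(v/\sigma)+\log(\cdot/v)$, with $v=v(x_1)$. In the terms containing $\log(v/\sigma)$, replace $F$ by $v^p$ using \eqref{e.basic}, and expand $\psi$ about $x_1$. These terms contribute $\int v^p\log(v/\sigma)\,b\cdot\nabla\psi+\mathcal E$.

In the other terms we replace $\psi(x_i)$ and $\psi(y_i)$ by $\psi(x_1)$. The cost is a sum of integrals $\int\psi_1F|\log t|\,dJ$, with $t=u(x_i)/v$ or $t=u'(y_i)/v$. We claim that these are $\mathcal E$. Put $\omega=\min(1,|\sqrt t-1|)$ and $M=\log(n+2)+|\log v|$. If $t\ge(n+2)^{-4}$, then $|\log t|\lesssim\omega+M\omega^2$ by \eqref{e.crude}, and hence
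\[
F|\log t|\lesssim v^p\omega+M\big(v^p\omega^2+(\sqrt F-v^{p/2})^2\big).
\]
Both marginals of $J$ have bounded densities. So, for $x_1$ in a unit cube, the integral of the right side is $\lesssim v^{p/2}g+Mg^2$, and \eqref{e.glog} applies. The set $\{t<(n+2)^{-4}\}$ contributes $\lesssim v(n+2)^{-3}$ per unit cube, since the $x_i$- and $y_i$-marginals of $F\,dJ$ are at most $u$ and $u'$. This proves the claim.

What remains of $I$ is $\frac1p\int\psi(x_1)F(\bx)\log(F'(\by)/F(\bx))\,dJ$. By \eqref{e.hell}, it is at most
\begin{equation}\label{e.second}
\frac1p\int\psi(x_1)\big(F'(\by)-F(\bx)\big)dJ-\frac1p\int\psi(x_1)\big(\sqrt{F'(\by)}-\sqrt{F(\bx)}\big)^2dJ .
\end{equation}
Write $\psi(x_1)F'(\by)=\psi(y_1)F'(\by)-(\psi(y_1)-\psi(x_1))F'(\by)$. The first integral in \eqref{e.second} then becomes
\[
\int_\cC\psi(x_1)(F'-F)\,d\bx+\int h\,\psi(x_1)F'\,d\bx-\int v^p\,b\cdot\nabla\psi+\mathcal E .
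\]

Expand $F'-F$ in powers of $u'-u$. The linear terms give $p\int\psi a(u'-u)+\mathcal E$. For the higher terms, note that $v^{p-2}(\int_B|u'-u|)^2\lesssim v^m\int_B(\sqrt{u'}-\sqrt u)^2$. They therefore give at most $C\theta_0^m\int\psi\,d\gamma+\mathcal E$.

For the integral containing $h$, apply Lemma~\ref{l.lin} to $f=h\cdot\frac1p\sum_i\psi(x_i)$. Both $h$ and, by symmetry, $h\cdot(\bar x-x_1)$ have integral zero per unit volume. Thus $f^\flat=O(\psi_2)$, and the integral is at most $C\delta\int\psi\,d\gamma+\mathcal E$.

Insert these estimates in \eqref{e.first}. The two terms $\int\psi a(u'-u)$ cancel, and the transport terms add up to $\int q_\sigma(v)\,b\cdot\nabla\psi$. Since $a\lesssim\theta_0^m$, the negative terms absorb $C(\theta_0^m+\delta)\int\psi\,d\gamma$ once $\theta_0$ and $\delta_*$ are small.
\end{proof}

\begin{cor}\label{c.H}
After decreasing $\delta_*$, we have $D_n\lesssim H_n-H_{n+1}$ for every $n$.
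\end{cor}

\begin{proof}
If $\sup v\le\theta_0$, take $\psi=1$ in \eqref{e.localH}. Otherwise, since $D\lesssim1$, it suffices to show that $H-H'\gtrsim1$. Let $D^\circ$ be the mass of the second term of $\gamma$. By \eqref{e.hell},
\[
p(H-H')=\int F(\bx)\log\frac{F(\bx)}{F'(\by)}\,d\bx\,P(\bx,d\by)\ge D^\circ-\delta .
\]
By \eqref{e.shift}, there is a fixed $s_0\ne0$ such that $\|\Xi(x)-\Xi(x+s_0)\|^2\lesssim D^\circ$ for all $x$. On $\Z^d$, one takes a difference of two points of $S$. Now $\sum_j\|\Xi(x+js_0)\|^2\lesssim1$ for every $x$, while $\|\Xi(x)\|\gtrsim1$ for some $x$ because $\sup v>\theta_0$. Hence $D^\circ\gtrsim1$, and we choose $\delta_*$ smaller than half of this lower bound.
\end{proof}

\section{A priori estimates}\label{s.est}

From now on $\delta\le\delta_*$, and constants may depend on $P$ and on the law of $X_0$. Define $v_t$ for real $t\ge0$ by linear interpolation, and put $\hat g^2=e^{-|\cdot|/2}*g_n^2$ for $t\in[n,n+1)$. Let $\hat u_n$ be the density of $\hat X_n$. We first show that $v$ solves a conservation law, up to an error controlled by the dissipation.

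\begin{lemma}\label{l.pde}
There is a vector field $\cR$ such that
\begin{equation}\label{e.approx}
\partial_tv+\dv(bv^p+\cR)=0,\qquad|\cR|\lesssim v^{p/2}\hat g+\hat g^2 .
\end{equation}
Moreover $|\nabla v^{p/2}|\lesssim\hat g$, $|\nabla v|\lesssim v$ and $\int\hat g^2\lesssim D_{\lfloor t\rfloor}$.
\end{lemma}

\begin{proof}
By \eqref{e.weak}, $v_{n+1}-v_n$ is minus the divergence of
\[
\int F_n(\bx)(y_1-x_1)\int_0^1\varrho\big(z-x_1-s(y_1-x_1)\big)\,ds\,dJ .
\]
Replacing $F_n$ by the constant $v_n(z)^p$ turns this expression into $bv_n(z)^p$. By \eqref{e.basic},
\[
\int_\cC\varrho(z-x_1)\big(\sqrt{F_n}-v_n(z)^{p/2}\big)^2d\bx\lesssim\int e^{-|z-z'|}\Big(g_n(z')^2+\big|v_n^{p/2}(z')-v_n^{p/2}(z)\big|^2\Big)dz'\lesssim\hat g(z)^2 .
\]
So the replacement costs $O(v^{p/2}\hat g+\hat g^2)$. The bound $|v_t^p-v_n^p|\lesssim v^{p/2}\hat g$ and the remaining assertions follow from \eqref{e.basic} and Lemma~\ref{l.coerce}.
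\end{proof}

\begin{prop}\label{p.est}
We have $\sup v_n\to0$. Moreover, as $N\ge2$ ranges over the powers of two:
\begin{itemize}
\item[(a)] $H_N-H_{2N}\lesssim1$;
\item[(b)] $\int_N^{2N}\!\!\int v^p\lesssim N^\beta$, and $\int_N^{2N}\!\!\int v^p\1_{\{v>sN^{-\alpha}\}}\lesssim s^{-1/d_*}N^\beta$ for $s\ge1$;
\item[(c)] $|\int\vp(T_Nz)(v_t-v_0)\,dz|\lesssim1$ for $t\le2N$ and $1$-Lipschitz $\vp$;
\item[(d)] $\int_N^{2N}\|\hat u_{\lfloor t\rfloor}-v_t\|_1\,dt\lesssim N/\log^2N$.
\end{itemize}
\end{prop}

\begin{proof}
Define
\[
E_N=1+H_N-H_{2N}+\max_{t\in\{N,2N\}}\int v_t\,|\log(N^\alpha v_t)|,
\]
and let $E_N^*$ be the maximum of $E_M$ over powers of two $2\le M\le N$. We will prove (b) and (c) with an extra factor $E_N^*$, and then show that $E_N^*$ is bounded.

Jensen's inequality gives $\int v_n\log v_n\le H_n$. By \eqref{e.crude}, $\int v_t\log^2v_t\lesssim\log^2N$ for $t\le2N$. Since $H_n$ is nonincreasing, we have the preliminary bound $E_N^*\lesssim\log N$. Also $\int_N^{2N}\!\int\hat g^2\lesssim E_N$ by Corollary~\ref{c.H}.

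\emph{Step 1: interaction when $b\ne0$.} Let $z_\parallel=z\cdot b/|b|$ and $\Theta(s)=1/(1+e^{-s})$. For $\ell\ge N^{\beta/4}$, put $j_\ell(z,w)=\ell^{-1}\Theta'((w_\parallel-z_\parallel)/\ell)$, and define
\[
\cS_\ell(t)=\iint j_\ell(z,w)\,v(z)^pv(w),\qquad
\mathcal I(t)=\iint\Theta\Big(\frac{w_\parallel-z_\parallel}\ell\Big)\,\eta_{N^{-\alpha}}(v(z))\,v(w).
\]
With $\sigma=N^{-\alpha}$, equation \eqref{e.approx} gives
\[
\partial_t\eta_\sigma(v)+\dv\big(bq_\sigma(v)+\cR\log(v/\sigma)\big)=\cR\cdot\nabla\log v=O(\hat g^2).
\]
Since $j_\ell$ is symmetric, it follows that
\begin{multline*}
\mathcal I'(t)=-|b|\iint j_\ell\,v(z)^pv(w)\Big(\frac mp+\log\frac{v(z)}{v(w)}\Big)\\
-\iint j_\ell\,\cR_\parallel(z)v(w)\Big(1+\log\frac{v(z)}{v(w)}\Big)+O(D_{\lfloor t\rfloor}).
\end{multline*}
On symmetrizing, the logarithmic part of the first integral has integrand proportional to $v(z)v(w)(v(z)^m-v(w)^m)\log(v(z)/v(w))\ge0$. By Young's inequality, the second integral is bounded in absolute value by
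\[
\frac{m|b|}{2p}\cS_\ell+\frac C\ell\iint\hat g(z)^2v(w)\big(1+\log^2v(z)+\log^2v(w)\big).
\]
Because $\log v$ is Lipschitz, \eqref{e.glog} bounds the last term by $C\ell^{-1}(D_{\lfloor t\rfloor}\log^2N+N^{-2})$. Finally, $|\mathcal I|\lesssim E_N$ at times $N$ and $2N$. We conclude that
\begin{equation}\label{e.inter}
\int_N^{2N}\cS_\ell\,dt\lesssim E_N .
\end{equation}

\emph{Step 2: high densities.} Let $\lambda=sN^{-\alpha}$ with $1\le s\le N^{\alpha/2}$. Tile $\R^d$ by cubes of side $\ell=(4/\lambda)^{1/d_*}\ge N^{\beta/4}$, aligned with $b$ if $b\neq0$. If a cube $Q$ has mass at most $\lambda\ell^d/4$, then $v\le\lambda/2$ on half of $Q$. The Poincar\'e inequality then gives $\int_Qv^p\1_{\{v>\lambda\}}\lesssim\ell^2\int_Q\hat g^2$.

If $b=0$, every cube is of this kind. If $b\ne0$, any other cube has mass at least $1/\ell$, so $\int j_\ell(z,w)v(w)\,dw\gtrsim\ell^{-2}$ on it. The integral of $v^p$ over all such cubes is therefore $\lesssim\ell^2\cS_\ell$. By \eqref{e.inter}, in both cases
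\[
\int_N^{2N}\!\!\int v^p\1_{\{v>\lambda\}}\lesssim\ell^2E_N\asymp s^{-2/d_*}N^\beta E_N .
\]
For $s>N^{\alpha/2}$, use this bound at $s=N^{\alpha/2}$, noting that $\{v>\lambda\}$ is empty unless $s\lesssim N^\alpha$. The set $\{v\le N^{-\alpha}\}$ contributes at most $N^{1-\alpha m}=N^\beta$. This proves (b) with the factor $E_N$.

\emph{Step 3: displacement.} By Step 2 and Cauchy--Schwarz, $\int_M^{2M}\!\int|\cR|\lesssim M^{\beta/2}E_M$. Also $|T_Nb|\lesssim N^{-\beta}$ and $\|T_N\|\lesssim N^{-\beta/2}$. Testing \eqref{e.approx} with $\vp\circ T_N$ and summing over dyadic blocks proves (c) with the factor $E_N^*$.

Take $\vp=\log(1+|\cdot|/E_N^*)$, and use the inequality $\int V\log^-V\lesssim1+\int V\log(1+|z|)$, valid for probability densities $V$. This gives
\begin{equation}\label{e.neg}
\int v_t\log^-(N^\alpha v_t)\lesssim1+\log E_N^*,\qquad t\le2N .
\end{equation}

\emph{Step 4: proof of \textup{(d)}.} Let $\Omega=\{|T_Nz|\le N^{\beta/(2dm)}\}$. By Step 3, the bound $E^*_N\lesssim\log N$ and the moment assumption, both $\hat u_{\lfloor t\rfloor}$ and $v_t$ give mass $\lesssim\log^{-2}N$ to the complement of $\Omega$. On a unit cube, \eqref{e.basic} gives $\int|\hat u_{\lfloor t\rfloor}-v_t|\lesssim v^{1-p/2}g\lesssim g^{2/p}$. By H\"older's inequality,
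\[
\frac1N\int_N^{2N}\!\!\int_\Omega g^{2/p}\lesssim\Big(\frac{|\Omega|^mE_N}N\Big)^{1/p}\lesssim\big(N^{-\beta/2}\log N\big)^{1/p}.
\]
This proves (d).

\emph{Step 5: closing the estimate.} Let $N\ge4$ and $N/2\le t<N$, and write $\hat u=\hat u_{\lfloor t\rfloor}$. Split according to whether $\hat u\le2v_t$, and use \eqref{e.crude}. This gives
\[
H_N+\alpha\log N\le\int\hat u\log(N^\alpha\hat u)\le\int\hat u\log(1+2N^\alpha v_t)+C\|\hat u-v_t\|_1\log N .
\]
Since $\int\hat uv_t^m\lesssim\int v_t^p$, Jensen's inequality bounds the first term on the right by $C+C\log(1+N^{\alpha m}\int v_t^p)$. Averaging over $t$ and using Steps 2 and 4, we find
\[
H_N+\alpha\log N\le C+C\log E_N^* .
\]
Combine this with \eqref{e.neg} and $\int v_n\log v_n\le H_n\le H_N$. For $N\le n\le2N$, we see that $H_N-H_n$ and $\int v_n|\log(N^\alpha v_n)|$ are both $\lesssim1+\log E_N^*$. Thus $E_N^*\lesssim1+\log E_N^*$, and $E_N^*$ is bounded. This proves (a)--(c).

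Finally, $\int v_n|\log(N^\alpha v_n)|\lesssim1$ and $|\nabla v_n|\lesssim v_n$ together imply $\sup v_n\to0$.
\end{proof}

\section{Passing to the limit}\label{s.limit}

Let $N$ now be any large integer, and put $\ve=N^{-\beta/2}$ and $\sigma=|\det T_N|=\tau N^{-\alpha}$. Define probability densities $V_N(t,\cdot)$ and $U_N(t,\cdot)$ by
\[
V_N(t,T_Nz)=v_{Nt}(z)/\sigma,\qquad U_N(t,T_Nz)=\hat u_{\lfloor Nt\rfloor}(z)/\sigma .
\]
When $b=0$ there is no variable $x$: all coordinates are called $y$, and $L=\Delta$.

\begin{prop}\label{p.limit}
Every sequence of $N$'s tending to infinity has a subsequence along which $V_N\to U$ in $L^r$ of each strip, for $1\le r<p+1/d_*$. For every $t$, the law of $T_NX_{\lfloor Nt\rfloor}$ converges weakly to $U(t)=\delta_0+L\int_0^tU^p$. If $b\ne0$, then $U$ is admissible.
\end{prop}

\begin{proof}
By Proposition~\ref{p.est}, on each strip the $V_N$ are tight, and bounded in $L^r$ for $r$ in the stated range. Also $\int_0^t\!\int V_N^p\lesssim(t+1/N)^\beta$.

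\emph{Step 1: compactness.} Put $\fg(t,T_Nz)^2=N\hat g(Nt,z)^2/\sigma$. Then $\fg$ is bounded in $L^2$ of each strip. Lemma~\ref{l.pde} becomes
\begin{equation}\label{e.scaled}
\begin{gathered}
\partial_tV_N+\partial_xV_N^p=\ve\,\partial_x\cR^1+\dv_y\cR^2,\qquad|\cR^i|\lesssim V_N^{p/2}\fg+\ve\fg^2,\\
\ve|\partial_xV_N|+|\nabla_yV_N|\lesssim\min\big(V_N^{1-p/2}\fg,\;V_N/\ve\big).
\end{gathered}
\end{equation}
In particular $\nabla_yV_N^{p/2}$ is bounded in $L^2$, so translations in $y$ act equicontinuously on the $V_N$ in $L^p$. If $b=0$, then \eqref{e.scaled} bounds the time derivative of each spatial mollification of $V_N$ in $L^1$, and compactness follows.

Suppose $b\ne0$, and pass to a subsequence generating a Young measure. Take a nonnegative $\chi\in C_c^\infty((0,\infty))$. Define $\Sigma_1'=\chi$, $\Sigma_2'=ps^m\chi$ and $Q_j'=ps^m\Sigma_j'$. By \eqref{e.scaled},
\[
\partial_t\Sigma_j(V_N)+\partial_xQ_j(V_N)=\ve\,\partial_x(\Sigma_j'\cR^1)+\dv_y(\Sigma_j'\cR^2)+O(\fg^2).
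\]
Mollify in $y$ with a compactly supported kernel, and fix $y$. The right side is then the $x$-derivative of a function tending to zero in $L^1_{\rm loc}$, plus a function bounded in $L^1_{\rm loc}$. So Theorem~\ref{t.divcurl} applies in the variables $(t,x)$.

Equicontinuity in $y$ allows us to remove the mollification. Writing $\langle\cdot\rangle$ for the Young measure, we obtain
\[
\langle\Sigma_1Q_2-\Sigma_2Q_1\rangle=\langle\Sigma_1\rangle\langle Q_2\rangle-\langle\Sigma_2\rangle\langle Q_1\rangle\quad\text{a.e.}
\]
Equivalently, the function
\[
\int_s^{s'}\chi\,\int_s^{s'}(p\xi^m)^2\chi-\Big(\int_s^{s'}p\xi^m\chi\Big)^2
\]
has mean zero when $s,s'$ are independent samples from the Young measure. By Cauchy--Schwarz, this function is positive unless $\chi$ vanishes between $s$ and $s'$. Letting $\chi$ range over a countable family shows that the Young measure is a point mass. Hence $V_N$ converges in measure, and so in $L^r$.

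\emph{Step 2: the equation.} Let $\vp\in C_c^\infty(\R^d)$ and $\vp_N=\vp\circ T_N$. Then $\E\vp_N(X_{n+1})-\E\vp_N(X_n)=\int fF_n$, where
\[
f(\bx)=\int\frac1p\sum_i\big(\vp_N(y_i)-\vp_N(x_i)\big)P(\bx,d\by)=O(\ve).
\]
Expand $\vp_N$ about $x_1$. The quadratic term matches the definition of $A$, because $(\bar y-\bar x)\otimes(\bar x-x_1)$ has $J_0$-integral zero by symmetry. By the choice of $T$,
\[
f^\flat=b\cdot\nabla\vp_N+\tfrac12A:\nabla^2\vp_N+O(\ve^3)=\tau^{-m}\ve^2(L^*\vp)\circ T_N+O(\ve^3).
\]

Apply Lemma~\ref{l.lin} and sum over $n<Nt$. The errors from that lemma total $O(\ve\sum D_n)=O(\ve\log N)$. We next replace $W$ by $v^p$, and sums by integrals. By \eqref{e.basic}, this costs
\[
O\Big(\ve^2\sum_n\int v^{p/2}g+\ve^3\sum_n\int v^p\Big)=O(\ve\log N).
\]
Therefore
\[
\E\vp(T_NX_{\lfloor Nt\rfloor})=\E\vp(T_NX_0)+\int_0^t\!\!\int V_N^pL^*\vp+o(1).
\]
Step 1 and the bound near $t=0$ allow us to pass to the limit. This proves the assertion about $U(t)$. It also gives (a) of Definition~\ref{d.adm}, and (b) follows from the bounds above.

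\emph{Step 3: the entropy inequality.} By \eqref{e.crude},
\[
U_N\log^+U_N\le2V_N\log^+(2V_N)+C|U_N-V_N|\log N.
\]
So Proposition~\ref{p.est}(d) implies that, on each strip,
\begin{equation}\label{e.fine}
U_N\to U\quad\text{and}\quad U_N\log^+U_N\to U\log^+U\qquad\text{in }L^1 .
\end{equation}

Let $b\ne0$. Fix $\ell\le1$, $y_0$ and a nonnegative $\vp\in C_c^\infty((0,\infty)\times\R)$, and put $\Psi=\vp(t,x)\rho_\ell(y_0-y)$. Since $\sup v_n\to0$, we may apply Proposition~\ref{p.localH} at each relevant time $n$, with $\psi(z)=\Psi(n/N,T_Nz)$. For this function,
\[
\psi_1\le C\ve\ell^{-1}\psi+C_{\vp,\ell}\,\ve^2,\qquad \psi_2\le C\ve^2\ell^{-2}\psi+C_{\vp,\ell}\,\ve^3 .
\]
For any $c'>0$,
\[
\ve\ell^{-1}\psi\Lambda v^{p/2}g\le c'\psi g^2+C\ve^2\ell^{-2}\psi\Lambda^2v^p,
\]
and by \eqref{e.glog} the first term on the right can be absorbed by the dissipation.

Now sum over $n$. On the support of $\vp$ we have $\sum_nD_n\lesssim1$ and $\sum_n\int\Lambda^2v^p\lesssim\ve^{-2}$. Hence the errors involving $C_{\vp,\ell}$ or $\|\nabla\psi\|_\infty$ tend to zero. Summing by parts, and using \eqref{e.fine} and Step 1, we obtain
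\[
-\iint\big(\eta(U)\,\partial_t\Psi+q(U)\,\partial_x\Psi\big)\le C\ell^{-2}\iint\Psi\,\Pi(U),
\]
with $C$ independent of $\vp,\ell$ and $y_0$. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
If $b=0$, Theorem~\ref{t.DK} identifies the limit in Proposition~\ref{p.limit} as the Barenblatt solution. If $b\ne0$, the limit is unique by Theorem~\ref{t.unique}. When $b\neq0$ and $d=1$, the function
\[
U(t,x)=\Big(\frac x{pt}\Big)^{1/m}\1_{\{0<x<p\,m^{-m/p}t^{1/p}\}}
\]
is admissible, since its only discontinuity is a downward jump satisfying the Rankine--Hugoniot condition. At $t=1$ it is the density of $p\,m^{-m/p}$ times a $\mathrm{Beta}(p/m,1)$ variable, and here $T=\mathrm{sign}(b)|b|^{-1/p}$. This gives the formula in (ii).

In all cases, then, the whole sequence converges. Comparing the scales $N$ and $Nt$ shows that $U$ is self-similar. Writing $\Ent(V)=\int V\log V$, we get $\Ent(U(t))=\Ent(U(1))-\alpha\log t$. This is finite, because $U(1)\in L^p$ has a finite first moment by Proposition~\ref{p.est}(c).

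It remains to upgrade the weak convergence of $U_N(1)$ to convergence in $L^1$. Since $H_n$ is nonincreasing, \eqref{e.fine} and Fatou's lemma for the negative parts give, for $s<1$,
\[
\limsup_N\Ent(U_N(1))\le\limsup_N\frac1{1-s}\int_s^1\Ent(U_N(t))\,dt\le\frac1{1-s}\int_s^1\Ent(U(t))\,dt .
\]
Let $s\to1$. By Proposition~\ref{p.est}(c) and the moment assumption, $\log(1+|z|)$ is uniformly integrable under the laws $U_N(1)$. Let $\mathcal K$ denote relative entropy with respect to the probability density proportional to $(1+|z|)^{-d-1}$. We have shown that $\limsup\mathcal K(U_N(1))\le\mathcal K(U(1))<\infty$. Pinsker's inequality gives
\[
\|U_N(1)-U(1)\|_1^2\lesssim\mathcal K(U_N(1))+\mathcal K(U(1))-2\mathcal K\big(\tfrac12(U_N(1)+U(1))\big).
\]
The right side tends to zero, since $\mathcal K$ is weakly lower semicontinuous.
\end{proof}

\section{One entropy suffices}\label{s.unique}

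In this section we prove Theorem~\ref{t.unique}. Here $p>1$ is real, $m=p-1$, and all other parameters are chosen afresh.

Let $\Gamma(x,y)$ be the heat kernel in $y$ at time $x$, equal to zero for $x\le0$. For a probability density $\chi$ with compact support in $(0,\infty)$, put $\pi_\chi=\chi(x)\Gamma$ and $\Gamma_\chi=\Gamma\int_x^\infty\chi$. Then $L\Gamma_\chi=\pi_\chi-\delta_0$. Suppose that $\zeta$ is the sum of an integrable function and a function of linear growth, and that $L\zeta\ge-C_0$. Convolving with $\Gamma_\chi$ gives the mean value inequality
\begin{equation}\label{e.mv}
\zeta\le\pi_\chi*\zeta+C_0\int x\chi(x)\,dx\qquad\text{a.e.}
\end{equation}

We need two lemmas. The first says that soft maximizers of $\zeta$ cannot concentrate on a small set of $y$'s once we add a random linear tilt.

\begin{lemma}\label{l.abp}
Let $\zeta$ be as above, let $r>0$, and put $\psi_\xi=\exp((\zeta-\xi\cdot y)/r)$ for $\xi\in\R^{d-1}$. Then, almost everywhere in $(x,y)$,
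\[
\int_{\R^{d-1}}\frac{\psi_\xi(x,y)}{\|\psi_\xi\|_{L^1(\R^d)}}\,d\xi\le\frac{C(C_0,d)}r .
\]
\end{lemma}

The second is a pointwise inequality. Given $U\ge0$ and $\kappa>0$, write $f=U^p$ and $\ol\Pi=\ol{\Pi(U)}$, and define
\begin{gather*}
\fh=\ol{\eta(U)}-\ol U\log\kappa+\kappa,\qquad \fq=\ol{q(U)}-\ol f\log\kappa+\kappa^p/p,\\
e=\ell^2\rho_{2\ell}*|\nabla_yU^{p/2}|^2 .
\end{gather*}
The quantities $\fh$ and $\fq$ are the averages of $\int_\kappa^U\log(s/\kappa)\,ds$ and $\int_\kappa^Ups^m\log(s/\kappa)\,ds$. In particular, both are nonnegative.

\begin{lemma}\label{l.alg}
Fix $\ve,C_1>0$ and a compact interval $I\subset(0,\infty)$. There are $a,\theta,\omega\in(0,1)$ and $C$ such that, whenever $\kappa\in I$, $\ell>0$ and $U^{p/2}\in H^1(\R^{d-1})$,
\[
\cQ:=(\ol f-\kappa^p-\ve)(\fh+a)-(\ol U-\kappa)\fq+C_1\theta(1+\ol\Pi)\le Ce\1_{\{e>\omega\}} .
\]
If the bar is replaced by any other probability average, then still $\cQ\le C(1+\ol\Pi)$.
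\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.abp}]
Scale $x$ by $r$, $y$ and $\xi$ by $\sqrt r$, and $\zeta$ by $r$. This reduces us to $r=1$, and by translation we may take the point to be the origin. Let $\zeta_\xi=\zeta-\zeta(0)-\xi\cdot y$ and $M(\xi)=\int e^{\zeta_\xi}$. We must bound $\int d\xi/M(\xi)$.

Let $\pi$ be the reflection of $\pi_\chi$ for $\chi=\1_{[1,2]}$. It is a probability density bounded by one. By \eqref{e.mv}, $\int\zeta_\xi\,d\pi\ge-2C_0$. Jensen's inequality then gives
\[
M(\xi)\ge e^{-2C_0},\qquad\int|\zeta_\xi|\,d\pi\le2C_0+2\log(1+M(\xi)).
\]
Since $\zeta_\xi-\zeta_{\xi'}=(\xi'-\xi)\cdot y$, it follows that
\[
|\xi-\xi'|\lesssim\log(2+M(\xi))+\log(2+M(\xi')).
\]
Thus $\{M\le2^j\}$ has volume $\lesssim(1+j)^{d-1}$ for $j\ge0$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.alg}]
Suppose first that the average is a point mass at $s$. Without its last term, $\cQ$ then equals
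\[
-B(s)-\ve\int_\kappa^s\log\frac t\kappa\,dt+a(s^p-\kappa^p-\ve),
\]
where
\[
B(s)=(s-\kappa)\int_\kappa^spt^m\log\frac t\kappa\,dt-\int_\kappa^spt^m\,dt\int_\kappa^s\log\frac t\kappa\,dt .
\]
By Chebyshev's integral inequality $B\ge0$, and $B(s)\sim\frac mps^{p+1}$ as $s\to\infty$. Consider separately the cases $s^p\le\kappa^p+\ve/2$ and $s^p>\kappa^p+\ve/2$. We can then fix $a>0$ so that the displayed expression is at most $-c<0$, for all $s\ge0$ and $\kappa\in I$.

For a general average, symmetrization as in Section~\ref{s.est} gives
\[
\ol U\;\ol{q(U)}-\ol f\;\ol{\eta(U)}\ge\frac mp\,\ol U\,\ol f.
\]
The terms $\ol U\,\ol f\log\kappa$ cancel in $\cQ$, so for $\theta\le1$,
\begin{equation}\label{e.Qrough}
\cQ\le-\frac mp\,\ol U\,\ol f+C(1+\ol\Pi).
\end{equation}
This proves the last assertion.

If $d=1$ the average is a point mass. We get $\cQ\le0$ from \eqref{e.Qrough} for large $U$, and by taking $\theta$ small otherwise. So let $d\ge2$. By scaling we may take $\ell=1$ and work at $y=0$. We have $U\lesssim\ol U$ on half of the unit ball. Hence the Poincar\'e inequality (Theorem~\ref{t.poinc}) gives $\int\rho_2U^p\lesssim e+\ol U^{\,p}$. It also shows that the variance of $U^{p/2}$ under $\rho_1$ is $\lesssim e$.

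Put $\vartheta=1/(d+1)$. On a unit cube $Q$, the H\"older and Sobolev inequalities give
\[
\int_QU^{p+\vartheta}\lesssim\Big(\int_QU\Big)^\vartheta\int_Q\big(U^p+|\nabla U^{p/2}|^2\big).
\]
Multiply by $\sup_Q\rho_1$ and sum over cubes, using $(\sup_Q\rho_1)\int_QU\lesssim\ol U$ and $\rho_1^{1-\vartheta}\lesssim\rho_2$. This yields
\begin{equation}\label{e.sob}
\ol{U^{p+\vartheta}}\lesssim\ol U^{\,\vartheta}\big(e+\ol U^{\,p}\big),\qquad
\ol\Pi\lesssim1+\big(\ol f\;\ol{U^{p+\vartheta}}\big)^{1/2}\lesssim1+\ol U^{\,\vartheta}\,\ol f+e .
\end{equation}
By \eqref{e.Qrough} and \eqref{e.sob}, there is $M$ such that $\cQ\le-1+Ce$ when $\ol U\ge M$, and $\cQ\le C(1+e)$ when $\ol U\le M$.

It remains to show that $\cQ\le0$ when $\ol U\le M$ and $e\le\omega$. In this case the law of $U$ under $\rho_1$ has a bounded moment of order $p+\vartheta$. As $\omega\to0$, every weak limit of such laws is a point mass, and all the averages in $\cQ$ converge. So for small $\omega$, the first two terms of $\cQ$ sum to at most $-c/2$. Since $\ol\Pi$ is bounded, a small $\theta$ gives $\cQ\le0$.
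\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.unique}]
Let $U$ and $U^\dagger$ be admissible solutions with datum $\mu$. Put $w=\int_0^tU^p$, and define $w^\dagger$ likewise. By symmetry and Definition~\ref{d.adm}(a), it suffices to prove that $w\le w^\dagger$.

\emph{Step 1: smoothing one solution.} Take $\chi$ smooth and supported in $(s,2s)$, and write $\phi^\chi(t)=\int\chi(t')\,\pi_\chi*\phi(t+t')\,dt'$. Set
\[
Y=(U^\dagger)^\chi,\qquad Z=w-(w^\dagger)^\chi-\Gamma_\chi*\mu .
\]
The function $Y\ge0$ is smooth and bounded, with bounded derivatives. Using Jensen's inequality for the second relation, we have
\[
LZ=U-Y,\qquad\partial_tZ\le U^p-Y^p .
\]
Since $Z\to w-w^\dagger$ in $L^1$ as $s\to0$, it is enough to show that $Z\le0$ for each fixed $s$.

We have $Z\le w$ and $LZ\ge-\|Y\|_\infty$. So \eqref{e.mv} gives $\sup Z(t)\lesssim h+h^{-(d+1)/2}\|w(t)\|_1$ for every $h>0$. Thus $Z$ is bounded above on bounded time intervals, and
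\begin{equation}\label{e.init}
\limsup_{t\to0}\,\sup Z(t)\le0 .
\end{equation}

\emph{Step 2: a weighted entropy.} Fix $\ve>0$. Choose $\lambda\in(0,\ve)$ so that $(k+\lambda)^p\le k^p+\ve$ for $0\le k\le\|Y\|_\infty$. Put
\[
\kappa=\ol Y+\lambda,\qquad\cV=\frac\lambda d\langle(x,y)\rangle,\qquad\zeta=\ol Z-\cV-2\ve t .
\]
Since $|L\cV|\le\lambda$,
\begin{equation}\label{e.zeta}
\partial_t\zeta\le\ol f-\kappa^p-\ve,\qquad L\zeta\ge\ol U-\kappa .
\end{equation}
Form $\fh$ and $\fq$ with this variable $\kappa$. It lies in $I=[\lambda,\lambda+\|Y\|_\infty]$, and its derivatives are bounded uniformly in $\ell$. We use the equation, Definition~\ref{d.adm}(c) and $|\nabla^j\rho_\ell|\lesssim\ell^{-j}\rho_\ell$ to get
\begin{equation}\label{e.rel}
\partial_t\fh+\partial_x\fq+\Delta_y\fq\le C_1\ell^{-2}(1+\ol\Pi),
\end{equation}
with $C_1$ independent of $\ell\le1$.

Take $a,\theta,\omega$ from Lemma~\ref{l.alg}, and put $r=\theta\ell^2$. For $|\xi|\le\lambda/(2d)$, define
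\[
\psi_\xi=\exp\big((\zeta-\xi\cdot y)/r\big),\qquad\Phi_\xi(t)=\int_{\R^d}\psi_\xi\,(\fh+a).
\]
The weight $\psi_\xi$ decays exponentially in space. By \eqref{e.zeta},
\[
r\,\partial_t\psi_\xi\le(\ol f-\kappa^p-\ve)\psi_\xi,\qquad rL\psi_\xi\ge(\ol U-\kappa)\psi_\xi .
\]
Test \eqref{e.rel} with $\psi_\xi$, and use $\fh,\fq\ge0$. For almost all $0<t<t'$, we obtain
\begin{equation}\label{e.gron}
\Phi_\xi(t')-\Phi_\xi(t)\le\frac1r\int_t^{t'}\!\!\int\psi_\xi\,\cQ\le\frac Cr\int_t^{t'}\!\!\int\psi_\xi\,e\1_{\{e>\omega\}} .
\end{equation}

To justify this computation, first let the bar include a further mollification in $(t,x)$. Then every function involved is smooth, and \eqref{e.zeta} and \eqref{e.rel} still hold. As the mollification is removed, $\psi_\xi$ and $\cQ$ converge almost everywhere along a subsequence. Moreover $\psi_\xi\le Ce^{-c|(x,y)|}$, and $\cQ\le C(1+\ol\Pi)$ with $\ol\Pi$ converging in $L^1$. Fatou's lemma gives the first inequality in \eqref{e.gron}, and Lemma~\ref{l.alg} gives the second.

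\emph{Step 3: averaging over the tilt.} We have $\Phi_\xi\ge a\|\psi_\xi\|_1$. By Gronwall's lemma, for almost all $t_0<t_1$,
\[
r\log\Phi_\xi(t_1)\le r\log\Phi_\xi(t_0)+C\int_{t_0}^{t_1}\!\!\int\frac{\psi_\xi}{\|\psi_\xi\|_1}\,e\1_{\{e>\omega\}} .
\]
If $d=1$ the last term is zero. Otherwise, average over $|\xi|\le\lambda/(2d)$. By Lemma~\ref{l.abp}, the average of the last term is at most
\[
\frac C\theta\int_{t_0}^{t_1}\!\!\int E_\ell\,\1_{\{E_\ell>\omega\ell^{-2}\}},\qquad E_\ell=\rho_{2\ell}*|\nabla_yU^{p/2}|^2 .
\]
This tends to zero as $\ell\to0$, because $E_\ell$ converges in $L^1$.

For almost every $t_0$, the integral $\int e^{-\cV/2}(\fh+a)$ at time $t_0$ is bounded uniformly in $\ell$. Hence $r\log\Phi_\xi(t_0)\le\sup Z(t_0)+O(r)$. For any ball $B\subset\R^d$, Jensen's inequality gives
\[
r\log\Phi_\xi(t_1)\ge\frac1{|B|}\int_B\big(\zeta(t_1)-\xi\cdot y\big)+r\log(a|B|).
\]
The term $\xi\cdot y$ averages to zero. Letting $\ell\to0$ along a sequence, we conclude that
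\[
\frac1{|B|}\int_B\big(Z(t_1)-\cV\big)\le\sup Z(t_0)+2\ve t_1 .
\]
Finally let $\ve\to0$, so that $\cV\to0$, and then let $t_0\to0$ using \eqref{e.init}. This shows that $Z\le0$ almost everywhere.
\end{proof}

\section{Limitations and open questions}\label{s.lim}

\subsection{Failure of monotonicity}
Consider \eqref{e.K} on $\Z$, with $m=1$, $K=\1_{\{|x_1-x_2|\le2\}}$ and simple random walk steps. Put mass $t$ at each of $0$ and $2$, and spread the remaining mass far away. In one step, mass $t^2$ crosses from $0$ to $1$. If the mass at $2$ is first moved to $3$, only $t^2/2$ crosses. So the evolution does not preserve stochastic order.

Similarly, removing the mass at $2$ increases $u_1(0)$ from $t(1-2t)$ to $t(1-t)$, so pointwise order is not preserved either. Both failures occur for arbitrarily small $t$. Unlike in \cite{ABL1}, monotonicity is therefore not restored by a bound on the atoms.

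\subsection{Large distortion}
Take $G=\Z$, $m=1$ and $s\in[0,1]$, and define a rule $P_s$ as follows. Two walkers at the same site take a common simple random walk step. Two walkers at distance two both move to their midpoint with probability $s$. Otherwise nothing happens. This is a local rule, with distortion $2s$, $b=0$ and $A=1-2s$.

\begin{prop}
For small $s$, $n^{-1/3}X_n$ converges in distribution to a nondegenerate Barenblatt law. For $s>1/2$, the recursion has the fixed point $u(k)\propto(2s)^{-k^2/2}$.
\end{prop}

\begin{proof}
The first claim is a case of Theorem~\ref{t.main}. For the second, note that $s\,u(k-1)u(k+1)=u(k)^2/2$. The flux from $k$ to $k+1$ is therefore
\[
\tfrac12u(k)^2+s\,u(k)u(k+2)=\tfrac12\big(u(k)^2+u(k+1)^2\big).
\]
The flux from $k+1$ to $k$ has the same value.
\end{proof}

\subsection{Open questions}

\noindent\emph{1. The boundary of the universality class.} We have not determined the largest class of rules for which Theorem~\ref{t.main} holds. Does it hold for $P_s$ whenever $s<1/2$?

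\noindent\emph{2. The hypotheses.} The results of \cite{ABL1,ABL2} need no moment assumption on $X_0$, and we expect that ours can be removed. Our proof also uses that $m$ is an integer, and that the steps and the interaction range are bounded.

\noindent\emph{3. The limit.} The proof gives no rate of convergence. We also have no closed formula for the profile in Theorem~\ref{t.main}(iii).

\appendix
\section{Quoted results}\label{app}

The following form of the div--curl lemma is a special case of the main theorem of \cite{CDM}. Here $W^{-1,1}$ is the dual of $W_0^{1,\infty}$. By the Arzel\`a--Ascoli theorem, bounded subsets of $L^1$ are precompact in it.

\begin{thm}\label{t.divcurl}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Let $a_j$ and $b_j$ be uniformly bounded vector fields on $\Omega$, converging weakly to $a$ and $b$. If $\dv a_j$ and $\operatorname{curl}b_j$ are precompact in $W^{-1,1}(\Omega)$, then $a_j\cdot b_j\to a\cdot b$ in the sense of distributions.
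\end{thm}

The next statement combines the regularity theorem of \cite{DK2} with the uniqueness theorem of \cite{DK1}.

\begin{thm}\label{t.DK}
Let $p>1$, and let $U\ge0$ be a distributional solution of $\partial_tU=\Delta U^p$ in $L^p_{\rm loc}((0,\infty)\times\R^d)$. Then $U$ has a continuous version, and is determined by its initial trace. In particular, if $U(t)\to\delta_0$ weakly as $t\to0$, then $U$ is the Barenblatt solution of mass one.
\end{thm}

\begin{thm}[\cite{Bobkov}]\label{t.poinc}
Every log-concave probability density $\rho$ on a Euclidean space satisfies $\mathrm{Var}_\rho(\phi)\le C_\rho\int|\nabla\phi|^2\rho$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ABCL} L.~Addario-Berry, G.~Barill, H.~Cairns and J.~Lin. Symmetric cooperative motion in higher dimensions. arXiv:2606.13459.

\bibitem{ABL1} L.~Addario-Berry, E.~Beckman and J.~Lin. Asymmetric cooperative motion in one dimension. arXiv:2104.03369.

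\bibitem{ABL2} L.~Addario-Berry, E.~Beckman and J.~Lin. Symmetric cooperative motion in one dimension. \emph{Probab. Theory Related Fields} 188 (2024), 625--666.

\bibitem{HRW} L.~Addario-Berry, H.~Cairns, L.~Devroye, C.~Kerriou and R.~Mitchell. Hipster random walks. \emph{Probab. Theory Related Fields} 178 (2020), 437--473.

\bibitem{Bobkov} S.~G.~Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{CC} G.~Cao and G.-Q.~G.~Chen. Minimal entropy conditions for scalar conservation laws with general convex fluxes. arXiv:2212.11430.

\bibitem{CS} P.~Caputo and A.~Sinclair. Entropy production in nonlinear recombination models. arXiv:1609.06897.

\bibitem{CDS} X.~Chen, T.~Duquesne and Z.~Shi. Hipster random walks, random series-parallel graph and random homogeneous systems. arXiv:2511.16880.

\bibitem{CDM} S.~Conti, G.~Dolzmann and S.~M\"uller. The div--curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 175--178.

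\bibitem{DK1} B.~E.~J.~Dahlberg and C.~E.~Kenig. Non-negative solutions of the porous medium equation. \emph{Comm. Partial Differential Equations} 9 (1984), 409--437.

\bibitem{DK2} B.~E.~J.~Dahlberg and C.~E.~Kenig. Weak solutions of the porous medium equation. \emph{Trans. Amer. Math. Soc.} 336 (1993), 711--725.

\bibitem{DOW} C.~De~Lellis, F.~Otto and M.~Westdickenberg. Minimal entropy conditions for Burgers equation. \emph{Quart. Appl. Math.} 62 (2004), 687--700.

\bibitem{DM} H.~Dietert and A.~Moussa. Persisting entropy structure for nonlocal cross-diffusion systems. arXiv:2101.02893.

\bibitem{EVZ} M.~Escobedo, J.~L.~V\'azquez and E.~Zuazua. A diffusion-convection equation in several space dimensions. \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{GP} F.~Golse and B.~Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

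\bibitem{KV} S.~G.~Krupa and A.~F.~Vasseur. On uniqueness of solutions to conservation laws verifying a single entropy condition. arXiv:1709.05610.

\bibitem{Morfe} P.~S.~Morfe. Analysis of a class of recursive distributional equations including the resistance of the series-parallel graph. arXiv:2511.11036.

\bibitem{Panov} E.~Yu.~Panov. Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy. \emph{Math. Notes} 55 (1994), 517--525.

\bibitem{RSW} Y.~Rabinovich, A.~Sinclair and A.~Wigderson. Quadratic dynamical systems. \emph{Proc. 33rd IEEE Symposium on Foundations of Computer Science} (1992), 304--313.

\bibitem{Tartar} L.~Tartar. Compensated compactness and applications to partial differential equations. \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol.~IV}, Pitman (1979), 136--212.

\end{thebibliography}

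\end{document}
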